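\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title{An elementary proof of the mutual information bound for fermionic states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen, Lieb and Reuvers proved a sharp lower bound on the mutual information
that antisymmetry forces on fermions. We derive it from $\ln x\leq x-1$, by
writing the difference of its two sides as a sum of non-negative numbers. The
same sum determines the cases of equality for all $K$-particle reduced density
matrices.
\end{abstract}

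\medskip
\leftline{\footnotesize{\qquad Mathematics subject classification numbers:
81V99, 82B10, 94A17}}
\leftline{\footnotesize{\qquad Key Words: Fermions, Reduced density matrix,
Entropy, Mutual information}}

\section{Introduction}\label{intro}

Two bosons can be independent of each other, but two fermions cannot, because
no product state is antisymmetric. The subadditivity of entropy is therefore
strict for fermions, and one may ask by how much. Carlen, Lieb and Reuvers
\cite[Theorem 2.2]{CLR} gave a sharp answer in terms of the spectrum of the
one-particle density matrix. Our purpose is to give a simpler proof of their
theorem.

The proof in \cite{CLR} has two stages. The Peierls--Bogoliubov and
Golden--Thompson inequalities first yield a remainder term for subadditivity,
which involves the overlap of the square roots of two density matrices. That
overlap is then estimated by the Cauchy--Schwarz inequality. Carlen and Lieb
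\cite{CL} record a second proof of the first stage, with an observation of
Wilde, through the monotonicity of relative R\'enyi entropies in their order.
We know of no other published route to the theorem. Later work on the
questions raised in \cite{CLR}, such as \cite{C,L,V}, is concerned with lower
bounds on the entropies of reduced density matrices and with their dependence
on the number of particles.

Here both stages are dispensed with, and no trace inequality or R\'enyi entropy
is used. The idea is to regard $-\ln\gamma_1$, where $\gamma_1$ is the
one-particle density matrix, as a one-body Hamiltonian. For $K$ non-interacting
fermions at unit temperature, the partition function is then the elementary
symmetric function that appears in the theorem, while the energy of the given
state is $K$ times the entropy of $\gamma_1$. Thus {\em the theorem says that
the Gibbs state has the least free energy}. We verify this directly with one
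double sum.

The tool is old: the double sum is the one in the textbook proof of Klein's
inequality \cite{NC,W}. Comparing a many-fermion state with a free state built
from its own one-particle density matrix is also familiar on Fock space; see
Gottlieb and Mauser \cite{GM}. The last step of our discussion of equality is,
for two particles, the one in \cite{CLR}. What we add is the observation that
the comparison at fixed particle number already gives the whole theorem,
together with the equality cases for every $K$. The wording of the equality
condition in \cite{CLR} needs a correction, which is explained in
Remark~\ref{wording}.\\

Section~\ref{mutinf} states the theorem and discusses the states that saturate
it. The proof is in Section~\ref{proofs}.\\

We end with our conventions. The one-particle space $\cH$ is separable, of
finite or infinite dimension. Density matrices have trace one,
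$S(\rho)=-\tr\rho\ln\rho$, and $0\ln0=0$. Given an orthonormal basis $\{u_i\}$
of $\cH$ and a finite set of indices $I$, we write $\phi_I$ for the
{\em normalized} Slater determinant of the $u_i$ with $i\in I$. Those with
$|I|=K$ form an orthonormal basis of $\wedge^K\cH$.

\section{Mutual information}\label{mutinf}

An $N$-particle fermionic state is a density matrix $\rho$ on
$\wedge^N\cH\subset\otimes^N\cH$. Its reduced density matrices
$\gamma_K=\tr_{K+1\cdots N}\,\rho$ are supported on $\wedge^K\cH$, and
$\gamma_N=\rho$. Every one-particle marginal of $\gamma_K$ equals $\gamma_1$.

\begin{defi}
The {\em mutual information} of $K$ particles in the state $\rho$ is
$KS(\gamma_1)-S(\gamma_K)$. If $\lambda_i$ are the eigenvalues of $\gamma_1$,
we put
\[
\lambda_I=\prod_{i\in I}\lambda_i\ ,\qquad
e_K=e_K(\gamma_1)=\sum_{|I|=K}\lambda_I\ .
\]
\end{defi}

For orientation, consider a Slater determinant $\phi_J$ with $|J|=M$. The
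Laplace expansion
\begin{equation}\label{laplace}
\phi_J=\tbinom{M}{K}^{-1/2}\sum_{I\subset J,\ |I|=K}
\pm\,\phi_I\otimes\phi_{J\setminus I}
\end{equation}
shows that its $K$-particle reduced density matrix is the normalized projection
onto $\wedge^KV$, where $V$ is the span of its $M$ orbitals.

\begin{thm}[Fermionic mutual information]\label{main}
Let $\rho$ be an $N$-particle fermionic state with $S(\gamma_1)<\infty$, and
let $2\leq K\leq N$. Then
\begin{equation}\label{bound}
KS(\gamma_1)-S(\gamma_K)\geq-\ln e_K(\gamma_1)\ .
\end{equation}
Since $2e_2=1-\tr\gamma_1^2$, the cases $K=2$ and $K=N$ read
\begin{equation}\label{two}
2S(\gamma_1)-S(\gamma_2)\geq\ln\left(\frac{2}{1-\tr\gamma_1^2}\right),
\qquad
NS(\gamma_1)-S(\rho)\geq-\ln e_N(\gamma_1)\ .
\end{equation}
Equality holds in \eqref{bound} if and only if $\gamma_K$ is the $K$-particle
reduced density matrix of a Slater determinant of some number $M\geq N$ of
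particles. In that case $M$ is the rank of $\gamma_1$, and $\rho$ is itself a
Slater determinant exactly when $M=N$.
\end{thm}

The inequalities \eqref{two} are those of \cite{CLR}. The hypothesis
$S(\gamma_1)<\infty$ only serves to make the left sides meaningful, and it is
removed in Remark~\ref{infinite}.

\begin{remark}\label{wording}
In \cite[Theorem 2.2]{CLR}, equality for $K=2$ is said to hold only if the
$N$-particle state is a pure Slater determinant. Taken literally, this is
false. For $N=2$, let $\rho$ be the normalized projection onto $\wedge^2\C^3$.
It is mixed, yet both sides of the first inequality in \eqref{two} equal
$\ln3$.

Assuming purity does not help, as an example from \cite{G} shows. Let $N=4$,
$\cH=\C^{13}$ and $\Psi=13^{-1/2}\sum_L\phi_L$, where $L$ runs over the $13$
lines of the projective plane of order $3$. Distinct lines share only one
point, so by \eqref{laplace} the cross terms do not contribute to $\gamma_2$.
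Each pair of points lies on exactly one line, so $\gamma_2$ is the normalized
projection onto $\wedge^2\C^{13}$. There is equality, with $M=13$.

What the proof in \cite{CLR} actually establishes is that $\gamma_2$ comes from
{\em some} Slater determinant. This is the condition in Theorem~\ref{main}.
\end{remark}

\begin{remark}
The theorem in \cite{CLR} also recalls a classical formula for $e_K$ in terms
of $p_j=\tr\gamma_1^j$. It is $K!\,e_K=\det A$, where the $K\times K$ matrix
$A$ has entries $A_{kl}=p_{k-l+1}$ for $l\leq k$, $A_{k,k+1}=k$, and zeros
elsewhere. To check it, note that Newton's identities
$ke_k=\sum_{j=1}^k(-1)^{j-1}p_je_{k-j}$ say that $A$ maps
$(1,-e_1,\dots,(-1)^{K-1}e_{K-1})$ to $(0,\dots,0,(-1)^{K-1}Ke_K)$. Replacing
the first column of $A$ by the latter vector leaves the determinant unchanged,
and expansion along that column gives $Ke_K\,(K-1)!$.
\end{remark}

\section{Proof of the Theorem}\label{proofs}

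The only inequality we use is
\begin{equation}\label{scalar}
r\ln\frac rq-r+q\geq0\qquad(r\geq0,\ q>0),
\qquad\text{with equality if and only if } r=q\ .
\end{equation}
For $r>0$ this is $\ln x\leq x-1$ at $x=q/r$, and for $r=0$ it is obvious.

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Choose the basis $\{u_i\}$ so that $\gamma_1u_i=\lambda_iu_i$, and let $I$ run
over the sets of $K$ indices. The sum of the $K$ one-particle projections onto
$u_i$ has expectation $K\lambda_i$ in $\gamma_K$. It fixes $\phi_I$ if $i\in I$
and annihilates $\phi_I$ otherwise. Hence
\begin{equation}\label{count}
\sum_{I\ni i}\langle\phi_I,\gamma_K\phi_I\rangle=K\lambda_i\ .
\end{equation}
In particular, orbitals with $\lambda_i=0$ are unoccupied, in $\gamma_K$ and in
$\rho=\gamma_N$. We discard them, so that all $\lambda_i>0$ and
$M:=\dim\cH\geq N$ is the rank of $\gamma_1$.

\medskip
\noindent{\em The inequality.} The Gibbs weights $q_I=\lambda_I/e_K$ are
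positive and sum to one. Since $\ln\lambda_I=\sum_{i\in I}\ln\lambda_i$,
\eqref{count} gives
\begin{equation}\label{energy}
-\sum_I\langle\phi_I,\gamma_K\phi_I\rangle\ln q_I=KS(\gamma_1)+\ln e_K\ .
\end{equation}
Let $\{\psi_a\}$ be an orthonormal basis of $\wedge^K\cH$ with
$\gamma_K\psi_a=r_a\psi_a$, and put $t_{aI}=|\langle\psi_a,\phi_I\rangle|^2$.
Then $\sum_at_{aI}=\sum_It_{aI}=1$ and
$\sum_at_{aI}r_a=\langle\phi_I,\gamma_K\phi_I\rangle$. Therefore
\begin{equation}\label{identity}
\boxed{\ KS(\gamma_1)-S(\gamma_K)+\ln e_K
=\sum_{a,I}t_{aI}\Big(r_a\ln\frac{r_a}{q_I}-r_a+q_I\Big)\ }
\end{equation}
because, on the right, the terms $r_a\ln r_a$ add up to $-S(\gamma_K)$, the
terms $-r_a\ln q_I$ add up to \eqref{energy}, and the terms $-r_a$ and $q_I$
add up to $-1$ and $1$. (Each of these four series has terms of one sign, and
the last three are finite, so the splitting is valid in infinite dimensions as
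well.) By \eqref{scalar} every summand in \eqref{identity} is non-negative.
This proves \eqref{bound}.

\medskip
\noindent{\em The cases of equality.} If the sum in \eqref{identity} vanishes,
then $(r_a-q_I)\langle\psi_a,\phi_I\rangle=0$ for all $a$ and $I$, that is,
$\gamma_K\phi_I=q_I\phi_I$. Inserting this in \eqref{count} and dividing by
$\lambda_i$, we find that
\[
\sum_{|J|=K-1,\ i\notin J}\lambda_J=Ke_K\qquad\text{for every } i\ .
\]
For $K=2$ this is just $1-\lambda_i=2e_2$. In general, subtracting the
equations for two indices $i\neq j$ leaves
\[
(\lambda_j-\lambda_i)\sum_{|L|=K-2,\ i,j\notin L}\lambda_L=0\ ,
\]
and the sum is positive because $M\geq K$. So all the $\lambda_i$ are equal,
$M$ is finite, and $\gamma_K$ is the normalized identity on $\wedge^K\cH$. By
\eqref{laplace}, this is the reduced density matrix of the Slater determinant
of all $M$ orbitals.

Conversely, if $\gamma_K$ comes from an $M$-particle Slater determinant, then
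$\gamma_1$ has $M$ eigenvalues $1/M$. Thus $S(\gamma_1)=\ln M$,
$S(\gamma_K)=\ln\binom MK$ and $e_K=\binom MK M^{-K}$, and \eqref{bound} is an
equality. Finally, $M=N$ forces $\rho$ to be a Slater determinant, since
$\wedge^N\cH$ is then one-dimensional, and every $N$-particle Slater
determinant has $M=N$.
\end{proof}

\begin{remark}\label{infinite}
When $S(\gamma_1)=\infty$, the mutual information is defined as the relative
entropy of $\gamma_K$ with respect to $\otimes^K\gamma_1$. The $\phi_I$ are
eigenvectors of $\otimes^K\gamma_1$ with eigenvalues $\lambda_I$, and they span
a space containing the support of $\gamma_K$. This relative entropy is
therefore $\sum_{a,I}t_{aI}r_a\ln(r_a/\lambda_I)$. With it in place of
$KS(\gamma_1)-S(\gamma_K)$, the identity \eqref{identity} holds in $[0,\infty]$
simply because $\lambda_I=e_Kq_I$. The rest of the proof is unchanged, so the
theorem holds for every fermionic state.
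\end{remark}

\begin{remark}
The remainder term for subadditivity in \cite[Theorem 5.1]{CLR} was not needed
above, but it also follows from such a double sum, by a standard argument with
the weights used in \cite{NS}. Let $\rho$ be any multipartite state and
$\sigma$ the tensor product of its marginals. Denote their eigenvalues by $r_a$
and $s_b$, and the squared overlaps of their eigenvectors by $t_{ab}$. Jensen's
inequality for the probability weights $t_{ab}r_a$ bounds the mutual
information from below:
\[
\sum_{a,b}t_{ab}r_a\ln\frac{r_a}{s_b}
\geq-2\ln\sum_{a,b}t_{ab}\sqrt{r_as_b}
=-2\ln\Big(1-\tfrac12\tr\big[\sqrt\rho-\sqrt\sigma\,\big]^2\Big)\ .
\]
\end{remark}

\end{document}
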